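\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Xloc}{X_{\rm loc}}
\newcommand{\tG}{\widetilde{\bf G}}

\begin{document}

\title[Local and global genericity for the classical groups]{Failure of the local-global principle for genericity \\ for the classical groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cuspidal automorphic representation which is generic at every place need not be isomorphic to a globally generic one. For the quasi-split classical groups over any number field, we compute the obstruction and determine the groups for which it can be non-trivial. The smallest unitary and symplectic ones are ${\rm U}_4$ and ${\rm Sp}_6$.
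\end{abstract}

\maketitle

\section*{Introduction}

We study the local-global principle for Whittaker models. Let $\pi = \otimes' \pi_v$ be a cuspidal automorphic representation of a quasi-split group over a number field $F$. If $\pi$ has a non-zero Whittaker coefficient, then every $\pi_v$ is generic. We ask for the converse: if every $\pi_v$ is generic, is $\pi$ globally generic, at least up to isomorphism? We answer this question for all quasi-split classical groups, by transferring $\pi$ to a general linear group and reading off the answer from the transfer. In general, the answer is no.

For ${\rm GL}_n$ and ${\rm SL}_n$, the Fourier expansion of Piatetski-Shapiro and Shalika shows that all cuspidal representations are globally generic. The passage from local to global genericity was studied by Gelbart, Rogawski and Soudry for ${\rm U}_3$ \cite{GeRoSo1997}, and by Jiang and Soudry for ${\rm SO}_{2n+1}$ and ${\rm GSp}_4$ \cite{JiSo2007a, JiSo2007b}. Shahidi discusses the general problem in connection with the Ramanujan Conjecture \cite{Sh2011}, and Anandavardhanan and Prasad consider its analogue for other periods \cite{AnPr2013}. Two weaker statements hold for the classical groups, as consequences of the endoscopic classification \cite{Ar2013, Mo2015} and automorphic descent \cite{GiRaSo2011}. The converse is true if the local Whittaker characters are assumed to be the components of a global one (up to local outer automorphisms for ${\rm SO}_{2n}$), and it is always true up to near equivalence. Our examples do not contradict either statement; they show that the qualifications cannot be dropped. We know of no earlier example of this.

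More precisely, Theorem~\ref{mainthm} states that over every number field the principle fails exactly for
\begin{equation*}
   {\rm U}_{2n} \ (n \geq 2), \qquad {\rm Sp}_{2n} \ (n \geq 3), \qquad {\rm SO}_{2n} \ (n \geq 4), \qquad \text{non-split } {\rm SO}_6.
\end{equation*}
Each of these groups has infinitely many cuspidal representations which are tempered and generic at every place, and whose Whittaker coefficients vanish for every non-degenerate character and every cuspidal realization. In particular, the global wave-front set can be strictly smaller than every local one, even over an algebraic closure.

Let us now describe the proof. In \S\S~\ref{sec:groups} and \ref{sec:local} we parametrize Whittaker data, and we attach to a local parameter $\phi$ a finite group $X(\phi)$ of quadratic characters. It records how the generic member of the packet depends on the datum. In \S~\ref{sec:global} we recall the transfer $\pi \mapsto \Pi$ to ${\rm GL}_N$, and define a global counterpart $X(\Pi)$. It lies in the group $\Xloc(\Pi)$ of id\`ele class characters that belong to $X(\phi_v)$ at every place. In \S~\ref{sec:obstruction} we construct a surjective map
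\begin{equation*}
   \left\{ \begin{array}{c} \text{locally generic cuspidal } \pi \\ \text{with transfer } \Pi \end{array} \right\}
   \longrightarrow
   \left\{ \begin{array}{c} \text{characters } o_\pi \text{ of} \\ \Xloc(\Pi)/X(\Pi) \end{array} \right\},
\end{equation*}
and Theorem~\ref{obstruction} shows that $o_\pi$ is the exact obstruction to global genericity.

In \S~\ref{sec:examples} we produce $\Pi$ with $\Xloc(\Pi) \neq X(\Pi)$. The construction uses dihedral cusp forms and biquadratic extensions whose decomposition groups are all cyclic; these are the biquadratic extensions for which the Hasse norm principle fails. For symplectic and even orthogonal groups, the quotient becomes arbitrarily large with the rank. In \S~\ref{sec:main} we prove the principle for the remaining groups, where the case of ${\rm Sp}_4$ is settled by comparing poles of $L$-functions. We conclude with ${\rm GU}_{2n}$, $n \geq 2$, and ${\rm GSp}_{2n}$, $n \geq 3$. These groups have a single Whittaker datum, and yet by Theorem~\ref{similitude} they have irreducible spaces of cusp forms with generic local components and no Whittaker coefficient.

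The comparison of local and global self-twists is a familiar source of multiplicities. It goes back to Labesse and Langlands \cite{LaLa1979}, and underlies the work of Blasius and Lapid on ${\rm SL}_n$ \cite{Bl1994, Lap1999}. A quotient of the same kind as $\Xloc(\Pi)/X(\Pi)$ appears in Xu's multiplicity formula for similitude groups \cite{Xu2018}. On the dual side, it reflects homomorphisms that are element-conjugate without being conjugate \cite{Lar1994}; for ${\rm Spin}_7$, which governs the case of ${\rm Sp}_6$, these were classified by Chenevier and Gan \cite{ChGa}.

We use the theorems of Arthur and Mok as stated in Theorems~\ref{tempered} and \ref{classification} below, and our results inherit their dependence on the stabilization of the twisted trace formula; see \cite{AGIKMS} for an account of what this involves. Exceptional groups and function fields are not treated here.

\section{The quasi-split classical groups and Whittaker data}\label{sec:groups}

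Throughout, $F$ is a number field with ring of ad\`eles $\A$. A quadratic character is one whose square is trivial. We identify characters of Weil groups with those of multiplicative groups by class field theory.

\subsection{The groups} We let $\bf G$ be one of the following quasi-split groups over $F$, and $N$ the dimension of the standard representation of its dual group $\widehat{G}$:
\begin{equation*}
\begin{array}{c|ccc|cc}
   {\bf G} & {\rm Sp}_{2n} & {\rm SO}_{2n} & {\rm U}_{2n} & {\rm SO}_{2n+1} & {\rm U}_{2n+1} \\ \hline
   N & 2n+1 & 2n & 2n & 2n & 2n+1
\end{array}
\end{equation*}
Here $n \geq 1$, and $n \geq 2$ for ${\rm SO}_{2n}$. We call the first three groups \emph{even} and the last two \emph{odd}. A unitary group is attached to a quadratic extension $E/F$, with character $\eta_{E/F}$; otherwise we put $E = F$. The group ${\rm SO}_{2n}$ is attached to a quadratic character $\chi$ of $F^\times \backslash \A^\times$, which is trivial exactly when the group is split; otherwise we put $\chi = 1$.

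Let $\Lambda(F_v) = \ker \chi_v \subset F_v^\times$, and let $\Lambda(F)$ and $\Lambda(\A)$ consist of the elements of $F^\times$ and $\A^\times$ that lie in $\Lambda(F_v)$ for all $v$. By the Hasse norm theorem, $\Lambda(F)$ is the group of norms from the quadratic \'etale algebra defined by $\chi$. By class field theory,
\begin{equation}\label{kerchi}
   \ker \chi = F^\times \Lambda(\A).
\end{equation}

\subsection{Whittaker data} Fix a Borel subgroup ${\bf B} = {\bf T}{\bf U}$ and a non-degenerate character $\psi = \otimes \psi_v$ of ${\bf U}(F) \backslash {\bf U}(\A)$.

Suppose that $\bf G$ is even. Let $\tG$ be the identity component of the similitude group, $\lambda$ its multiplier, and $\widetilde{\bf T}$ its maximal torus containing $\bf T$. For $R = F$ or $F_v$, we have $\lambda(\tG(R)) = \lambda(\widetilde{\bf T}(R)) = \Lambda(R)$. The center of $\tG$ is ${\rm Res}_{E/F}\mathbb{G}_m$, so by Hilbert's theorem 90 the group $\widetilde{\bf T}(R)$ maps onto the $R$-points of the adjoint torus. Hence $\widetilde{\bf T}(F)$ and $\widetilde{\bf T}(F_v)$ act transitively on the global and the local non-degenerate characters, respectively. The ${\bf T}(R)$-orbit of the translate by $t$ depends only on $a = \lambda(t)$. Thus, up to conjugation by $\bf T$, every non-degenerate character is of the form
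\begin{equation*}
   \psi^a, \ a \in \Lambda(F), \qquad \text{or} \qquad \psi_v^a, \ a \in \Lambda(F_v).
\end{equation*}

If $\bf G$ is odd, then ${\bf T}(R)$ is already transitive, and we put $\psi^a = \psi$ and $\psi_v^a = \psi_v$ for all $a$.

\subsection{Generic representations} By a cuspidal representation we mean an irreducible subrepresentation of the space of cusp forms. At archimedean places, Whittaker functionals are understood to be continuous on the smooth vectors.

\begin{definition}
A cuspidal representation $\pi = \otimes' \pi_v$ of ${\bf G}(\A)$ is \emph{locally generic} if each $\pi_v$ is generic for some non-degenerate character of ${\bf U}(F_v)$. It is \emph{globally generic} if, for some $a \in \Lambda(F)$, the functional
\begin{equation*}
   W_a(f) = \int_{{\bf U}(F) \backslash {\bf U}(\A)} f(u) \, \psi^a(u)^{-1} \, du
\end{equation*}
is non-zero on $\pi$.
\end{definition}

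For ${\rm SO}_{2n}$, we write $\pi_v \sim \pi_v'$ if the two representations are conjugate under ${\rm O}_{2n}(F_v)$. Every non-degenerate character of ${\bf U}(F_v)$ is fixed by a reflection in ${\rm O}_{2n}(F_v)$, so being $\psi_v^a$-generic is a property of the equivalence class. For the other groups, $\sim$ means isomorphism. Globally, $\pi \sim \pi'$ means that $\pi_v \sim \pi_v'$ for every $v$.

\section{Generic members of local packets}\label{sec:local}

In this section we fix a place $v$, write $k = F_v$, and drop $v$ from the notation.

\subsection{The group \texorpdfstring{$X(\phi)$}{X(phi)}} Let $\phi$ be an $L$-parameter of ${\bf G}$ over $k$, and let $A_\phi$ be the component group of its centralizer in $\widehat{G}$. As in \cite{GaGrPr2012}, we view $\phi$ as an $N$-dimensional representation with a non-degenerate form. It is orthogonal of determinant $\chi$ for ${\rm Sp}_{2n}$ and ${\rm SO}_{2n}$, and conjugate-symplectic for ${\rm U}_{2n}$ when $v$ does not split in $E$.

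Every element of $A_\phi$ is represented by an element $s$ with $s^2 = 1$. Its $(-1)$-eigenspace $M^s$ is a non-degenerate subrepresentation of $\phi$. Define a quadratic character of $k^\times$ by
\begin{equation*}
   \eta_s = \left\{ \begin{array}{ll} \det M^s & \text{if } {\bf G} = {\rm Sp}_{2n} \text{ or } {\rm SO}_{2n}, \\ \eta_{E/F}^{\dim M^s} & \text{if } {\bf G} = {\rm U}_{2n}, \\ 1 & \text{if } {\bf G} \text{ is odd.} \end{array} \right.
\end{equation*}
For a unitary group at a split place, $A_\phi$ and $\eta_s$ are trivial. The map $s \mapsto \eta_s$ is a homomorphism on $A_\phi$, see \S~4 of \cite{GaGrPr2012}. We put
\begin{equation*}
   X(\phi) = \left\{ \eta_s \, | \, s \in A_\phi \right\} \quad \text{and} \quad D(\phi) = \bigcap_{\eta \in X(\phi)} \ker \eta.
\end{equation*}

Concretely, for ${\rm Sp}_{2n}$ and ${\rm SO}_{2n}$ the group $X(\phi)$ consists of the determinants of the non-degenerate subrepresentations of even dimension. For ${\rm U}_{2n}$ at a non-split place, it contains $\eta_{E/F}$ exactly when $\phi$ has a non-degenerate subrepresentation of odd dimension. In all cases $\chi \in X(\phi)$, so that $D(\phi) \subset \Lambda(k)$.

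\subsection{Tempered packets} We collect what we need of the local Langlands correspondence, normalized by $\psi$.

\begin{theorem}\label{tempered}
To a tempered parameter $\phi$ there corresponds a finite packet $\mathcal{P}_\phi$ of $\sim$-classes of irreducible tempered representations of ${\bf G}(k)$, stable under the adjoint group, together with an injective map $\pi \mapsto \langle \cdot, \pi \rangle$ from $\mathcal{P}_\phi$ to the characters of $A_\phi$. For each $a \in \Lambda(k)$, the packet has exactly one $\psi^a$-generic member, and its character is $s \mapsto \eta_s(a)$.
\end{theorem}

The packets are those of Theorem~1.5.1 of \cite{Ar2013} and Theorem~2.5.1 of \cite{Mo2015}. For existence and uniqueness of the generic member, see \cite{Ko2002, Va2017, At2017} and, at archimedean places, \cite{She2008}. The dependence on $a$ is Theorem~3.3 of Kaletha \cite{Ka2013}, in the explicit form of \S\S~9--10 of \cite{GaGrPr2012}; for unitary groups see also \S~2 of \cite{GaIc2016}.

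\subsection{Almost tempered packets} Since the Ramanujan Conjecture for ${\rm GL}_N$ is not assumed, we need slightly more general parameters. Let $\nu$ denote the absolute value of the determinant. We call $\phi$ \emph{almost tempered} if it is the parameter of standard modules
\begin{equation}\label{standard}
   I(\pi_0) = {\rm Ind}(\tau_1\nu^{r_1} \otimes \cdots \otimes \tau_b\nu^{r_b} \otimes \pi_0), \quad 1/2 > r_1 > \cdots > r_b > 0.
\end{equation}
Here the $\tau_i$ are tempered representations of general linear groups, and $\pi_0$ runs through a tempered packet $\mathcal{P}_{\phi_0}$ of a group of the same type as $\bf G$. This group may be a torus or trivial, in which case Theorem~\ref{tempered} holds for it trivially. We have $A_\phi = A_{\phi_0}$, compatibly with $s \mapsto \eta_s$. The packet $\mathcal{P}_\phi$ consists of the constituents of the $I(\pi_0)$, each with the character of the corresponding $\pi_0$. For a unitary group at a split place, we only need the parameters of unitary generic representations of ${\rm GL}_N(k)$; their packets are singletons.

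\begin{proposition}\label{localprop}
Let $\phi$ be almost tempered and let $a \in \Lambda(k)$. Then $\mathcal{P}_\phi$ has exactly one $\psi^a$-generic member $\pi(\phi,a)$, and:
\begin{itemize}
   \item[(i)] $\langle s, \pi(\phi,a) \rangle = \eta_s(a)$ for all $s \in A_\phi$;
   \item[(ii)] $\pi(\phi,a) \sim \pi(\phi,a')$ if and only if $a'/a \in D(\phi)$;
   \item[(iii)] if $\bf G$ is even, conjugation by $g \in \tG(k)$ takes $\pi(\phi,a)$ to $\pi(\phi,a\lambda(g))$.
\end{itemize}
\end{proposition}
\begin{proof}
By heredity of Whittaker models \cite{Ro1973, Wa1992}, the module $I(\pi_0)$ has a $\psi^a$-generic constituent if and only if $\pi_0$ is $\psi^a$-generic. We claim that $I(\pi_0)$ is then irreducible. By the standard module theorem \cite{Vo1978, CaSh1998, Mu2001}, a standard module with generic inducing data is reducible only if its local coefficient has a pole. For \eqref{standard}, this requires a pole of a Langlands-Shahidi $L$-function of tempered representations at one of the points
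\begin{equation*}
   1 - r_i, \quad 1 - 2r_i, \quad 1 - r_i \pm r_j.
\end{equation*}
These points are all positive, and such $L$-functions are holomorphic for $\Re(s) > 0$ \cite{CaSh1998, HeOp2013}. This proves the claim.

The generic members of $\mathcal{P}_\phi$ are therefore the $I(\pi_0)$ with $\pi_0$ generic, and the proposition follows from Theorem~\ref{tempered}. For (ii) we use the injectivity of $\pi_0 \mapsto \langle \cdot, \pi_0 \rangle$, and for (iii) the stability of the packet under the adjoint group.
\end{proof}

\section{Transfer to general linear groups}\label{sec:global}

\subsection{Generic parameters} A \emph{generic parameter} for $\bf G$ is an isobaric sum
\begin{equation*}
   \Pi = \Pi_1 \boxplus \cdots \boxplus \Pi_d, \quad N = N_1 + \cdots + N_d,
\end{equation*}
of pairwise non-isomorphic unitary cuspidal representations $\Pi_i$ of ${\rm GL}_{N_i}(\A_E)$, such that each $L(s,\Pi_i,r)$ has a pole at $s = 1$. Here $r$ is ${\rm Sym}^2$ for ${\rm Sp}_{2n}$ and ${\rm SO}_{2n}$, it is $\wedge^2$ for ${\rm SO}_{2n+1}$, the Asai representation for ${\rm U}_{2n+1}$, and its twist by $\eta_{E/F}$ for ${\rm U}_{2n}$. For ${\rm Sp}_{2n}$ and ${\rm SO}_{2n}$ we also require that the central characters satisfy $\prod_i \omega_{\Pi_i} = \chi$.

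Each $\Pi_v$ defines a parameter $\phi_v$ of $\bf G$ over $F_v$ \cite{Ar2013, Mo2015}. It is almost tempered, because $\Pi_v$ is unitary and generic.

Let $A_\Pi$ be the group of subsets $I \subset \{1, \ldots, d\}$ under symmetric difference, where for ${\rm Sp}_{2n}$ and ${\rm SO}_{2n}$ we only allow those with $N_I = \sum_{i \in I} N_i$ even. Such an $I$ gives an element $s_{I,v} \in A_{\phi_v}$, which acts by $-1$ on the part of $\phi_v$ coming from the $\Pi_i$ with $i \in I$. The characters $\eta_{s_{I,v}}$ are the local components of
\begin{equation*}
   \eta_I = \left\{ \begin{array}{ll} \prod_{i \in I} \omega_{\Pi_i} & \text{if } {\bf G} = {\rm Sp}_{2n} \text{ or } {\rm SO}_{2n}, \\ \eta_{E/F}^{N_I} & \text{if } {\bf G} = {\rm U}_{2n}, \\ 1 & \text{if } {\bf G} \text{ is odd.} \end{array} \right.
\end{equation*}
We put $X(\Pi) = \left\{ \eta_I \, | \, I \in A_\Pi \right\}$. This group contains $\chi$.

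\subsection{Classification and descent} The following is contained in Theorem~1.5.2 of \cite{Ar2013} and Theorem~2.5.2 of \cite{Mo2015}.

\begin{theorem}[Arthur, Mok]\label{classification}
Every irreducible representation $\pi$ in the discrete spectrum of $\bf G$ has an Arthur parameter $\boxplus_i \, \Pi_i \boxtimes S_{b_i}$, which gives its Satake parameters at almost all places. The Arthur parameters with all $b_i = 1$ are the generic parameters.

Let $\Pi$ be generic. Up to $\sim$, the representations with parameter $\Pi$ are exactly the $\otimes' \pi_v$ such that $\pi_v \in \mathcal{P}_{\phi_v}$ for all $v$, $\langle \cdot, \pi_v \rangle = 1$ for almost all $v$, and
\begin{equation}\label{multformula}
   \prod_v \langle s_{I,v}, \pi_v \rangle = 1 \quad \text{for all } I \in A_\Pi.
\end{equation}
They occur with multiplicity one if ${\bf G} \neq {\rm SO}_{2n}$. At almost all places, the member of $\mathcal{P}_{\phi_v}$ with trivial character is the unique unramified one.
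\end{theorem}

We also need automorphic descent \cite{GiRaSo2011}; see also Proposition~8.3.2 of \cite{Ar2013}.

\begin{theorem}[Ginzburg-Rallis-Soudry]\label{descent}
For every generic parameter $\Pi$ and every $a \in \Lambda(F)$, there is a cuspidal representation of ${\bf G}(\A)$ with parameter $\Pi$ on which $W_a$ is non-zero.
\end{theorem}

We note that one value of $a$ gives all the others, since conjugation by $\widetilde{\bf T}(F)$ does not change the Satake parameters at almost all places. The next lemma is well known; its first part is the argument of \cite{Sh2011}.

\begin{lemma}\label{genericparam}
The parameter of a locally generic cuspidal representation is generic. Conversely, a representation in the discrete spectrum with a generic parameter is cuspidal.
\end{lemma}
\begin{proof}
Let $\pi$ be locally generic, and suppose that some $b_i \geq 2$. Choose a finite place $v$, with residue field of order $q_v$, at which $\bf G$ splits and $\pi_v$ is unramified with Satake parameter $t_v$ given by the Arthur parameter. Arthur's ${\rm SL}_2$ has non-trivial image in $\widehat{G}$, so some root of $\widehat{G}$ takes the value $q_v$ on $t_v$. An unramified representation with this property is not generic \cite{Li1992}. To cover all Whittaker data when $\bf G$ is even, we apply this to an unramified representation of $\tG(F_v)$ containing $\pi_v$. This is a contradiction.

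Now let $\pi$ be residual. Then it is nearly equivalent to a constituent of a representation induced from cuspidal data $\tau_1\nu^{r_1} \otimes \cdots \otimes \tau_b\nu^{r_b} \otimes \sigma$, with the $\tau_j$ unitary and the $r_j$ real and not all zero \cite{MoWa1995}. Using the parameter of $\sigma$, we see that the Satake parameters of $\pi$ are those of an isobaric representation with a non-unitary cuspidal summand. By the theorem of Jacquet and Shalika \cite{JaSh1981}, they cannot be those of a generic parameter.
\end{proof}

\section{The obstruction to global genericity}\label{sec:obstruction}

\subsection{The obstruction group} Let $\Pi$ be a generic parameter, with local parameters $\phi_v$. Define
\begin{equation*}
   \Xloc(\Pi) = \left\{ \eta : F^\times \backslash \A^\times \rightarrow \{ \pm 1 \} \, | \, \eta_v \in X(\phi_v) \text{ for every } v \right\}.
\end{equation*}
Then $X(\Pi) \subset \Xloc(\Pi)$. We also let $D(\Pi)$ be the group of id\`eles $a$ with $a_v \in D(\phi_v)$ for every $v$.

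\begin{lemma}\label{duality}
The group $\A^\times / F^\times D(\Pi)$ is finite, and its character group is $\Xloc(\Pi)$.
\end{lemma}
\begin{proof}
Each $D(\phi_v)$ is open and contains the squares. For almost all $v$ the characters in $X(\phi_v)$ are unramified, so $D(\phi_v)$ contains the units. Thus $D(\Pi)$ is open and contains $(\A^\times)^2$. The quotient is therefore discrete, compact and killed by $2$. An id\`ele class character $\eta$ is trivial on $D(\Pi)$ if and only if each $\eta_v$ is trivial on $D(\phi_v)$. By duality for finite abelian groups, this means that $\eta_v \in X(\phi_v)$.
\end{proof}

\subsection{The character \texorpdfstring{$o_\pi$}{o(pi)}} Let $\pi$ be a locally generic cuspidal representation. Its parameter $\Pi$ is generic by Lemma~\ref{genericparam}. By Proposition~\ref{localprop}, we can write
\begin{equation}\label{av}
   \pi_v \sim \pi(\phi_v,a_v), \quad a_v \in \Lambda(F_v),
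\end{equation}
where $a_v$ is well defined modulo $D(\phi_v)$. For almost all $v$ the character $\langle \cdot, \pi_v \rangle$ is trivial, and we take $a_v = 1$. We obtain an id\`ele $a \in \Lambda(\A)$, well defined modulo $D(\Pi)$.

\begin{definition}
The \emph{obstruction} of $\pi$ is the character $o_\pi$ of $\Xloc(\Pi)$ given by $o_\pi(\eta) = \eta(a)$.
\end{definition}

\begin{theorem}\label{obstruction}
Let $\Pi$ be a generic parameter for $\bf G$.
\begin{itemize}
   \item[(i)] As $\pi$ runs through the locally generic cuspidal representations with parameter $\Pi$, the obstruction $o_\pi$ runs through all characters of $\Xloc(\Pi)$ that are trivial on $X(\Pi)$.
   \item[(ii)] If $o_\pi \neq 1$, then no cuspidal representation $\pi' \sim \pi$ is globally generic.
   \item[(iii)] If $o_\pi = 1$, then some cuspidal representation $\pi' \sim \pi$ is globally generic. If moreover ${\bf G} \neq {\rm SO}_{2n}$, then $\pi$ itself is globally generic.
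\end{itemize}
\end{theorem}
\begin{proof}
Take any $a \in \Lambda(\A)$. For almost all $v$ we have $a_v \in D(\phi_v)$, so that $\pi(\phi_v,a_v)$ has trivial character. By Proposition~\ref{localprop}~(i),
\begin{equation*}
   \prod_v \langle s_{I,v}, \pi(\phi_v,a_v) \rangle = \prod_v \eta_{I,v}(a_v) = \eta_I(a).
\end{equation*}
Hence, by \eqref{multformula} and Lemma~\ref{genericparam}, the class of $\otimes' \pi(\phi_v,a_v)$ contains a cuspidal representation if and only if $a$ is annihilated by $X(\Pi)$. In particular, every $o_\pi$ is trivial on $X(\Pi)$.

Conversely, let $o$ be a character of $\Xloc(\Pi)$ trivial on $X(\Pi)$. By Lemma~\ref{duality}, it is evaluation at some id\`ele $a$. Since $\chi \in X(\Pi)$, we have $\chi(a) = 1$. By \eqref{kerchi}, after multiplying by an element of $F^\times$ we may assume that $a \in \Lambda(\A)$. The previous paragraph then gives a locally generic cuspidal representation with obstruction $o$. This proves (i).

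Suppose that $W_b$ is non-zero on some $\pi' \sim \pi$, with $b \in \Lambda(F)$. Then every $\pi_v$ is $\psi_v^b$-generic, so $\pi_v \sim \pi(\phi_v,b)$. With $a$ as in \eqref{av}, Proposition~\ref{localprop}~(ii) gives $a \in bD(\Pi)$. Thus $o_\pi(\eta) = \eta(b) = 1$ for all $\eta \in \Xloc(\Pi)$. This proves (ii).

Finally, suppose that $o_\pi = 1$. By Lemma~\ref{duality}, we have $a \in bD(\Pi)$ for some $b \in F^\times$. Both $a_v$ and $D(\phi_v)$ lie in $\Lambda(F_v)$, so $b \in \Lambda(F)$, and $\pi_v \sim \pi(\phi_v,b)$ for all $v$. Theorem~\ref{descent} provides a cuspidal $\pi'$ with parameter $\Pi$ on which $W_b$ is non-zero. Each $\pi_v'$ is a $\psi_v^b$-generic member of $\mathcal{P}_{\phi_v}$, so $\pi' \sim \pi$. If ${\bf G} \neq {\rm SO}_{2n}$, multiplicity one gives $\pi' = \pi$.
\end{proof}

The obstruction can always be removed by a change at a single place.

\begin{corollary}
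Let $\pi$ be a locally generic cuspidal representation. For every $w$ in a set of places of positive density, there is a globally generic cuspidal representation $\pi'$ with $\pi_v' \sim \pi_v$ for all $v \neq w$.
\end{corollary}
\begin{proof}
By the Chebotarev density theorem, the finite places $w$ at which every $\eta \in \Xloc(\Pi)$ is unramified, with $\eta_w(\varpi_w) = o_\pi(\eta)$ for a uniformizer $\varpi_w$, have positive density. For such a place $\chi_w(\varpi_w) = 1$. Replacing $a_w$ by $a_w\varpi_w$ in \eqref{av} gives an element of $\Lambda(\A)$ annihilated by $\Xloc(\Pi)$. The proof of Theorem~\ref{obstruction} attaches to it the required $\pi'$.
\end{proof}

\section{Parameters with a non-trivial obstruction group}\label{sec:examples}

We now construct generic parameters whose local components all have a summand of a kind that is missing globally.

\subsection{Biquadratic extensions and dihedral representations}

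\begin{lemma}\label{biquadratic}
Let $\beta \neq 1$ be a quadratic character of $F^\times \backslash \A^\times$, let $S$ be a finite set of places, and let $m \geq 1$. There is a group $Y$ of quadratic characters of $F^\times \backslash \A^\times$, of order $2^m$, such that:
\begin{itemize}
   \item[(i)] every $\eta \neq 1$ in $Y$ is ramified at some finite place outside $S$;
   \item[(ii)] if $\eta \in Y$ and $\beta_v \neq 1$, then $\eta_v \in \{ 1, \beta_v \}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K/F$ be the extension defined by $\beta$. Enlarge $S$ so that it contains the archimedean places, the places above $2$, and those ramified in $K$. Let $M$ be the product of the residue characteristics of the finite places in $S$. Choose distinct prime numbers $\ell_1, \ldots, \ell_m \equiv 1 \bmod 8M$ that split completely in $K$, and let $Y$ be generated by the characters of the extensions $F(\sqrt{\ell_j})$.

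A non-empty product of distinct $\ell_j$ has valuation $1$ at each place dividing it, and these places are not in $S$. This gives (i) and shows that $Y$ has order $2^m$. For $v \in S$, every $\ell_j$ is a square in $F_v$, so $\eta_v = 1$. For $v$ above some $\ell_j$, we have $\beta_v = 1$. At the other places both $\eta_v$ and $\beta_v$ are unramified, and there is only one non-trivial unramified quadratic character. This gives (ii).
\end{proof}

Let $K/F$ be a quadratic extension and let $\xi$ be a quadratic character of $K^\times \backslash \A_K^\times$ that is not invariant under ${\rm Gal}(K/F)$. The representation
\begin{equation*}
   \rho = {\rm Ind}_{\mathcal{W}_K}^{\mathcal{W}_F} \xi
\end{equation*}
of the Weil group is irreducible. It takes values in the signed permutation matrices, so it is orthogonal. By automorphic induction, it corresponds at every place to a cuspidal representation $\Pi(\rho)$ of ${\rm GL}_2(\A)$, whose symmetric square $L$-function has a pole at $s = 1$. We will use the following observation, which holds whatever the ramification of $\xi$:
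\begin{equation}\label{splitplace}
   \text{if } v \text{ splits in } K, \text{ then } \rho_v \text{ is an orthogonal sum of two quadratic characters.}
\end{equation}

\subsection{Symplectic and even orthogonal groups}

\begin{proposition}\label{orthogonalex}
Let ${\bf G} = {\rm Sp}_{2n}$ or ${\rm SO}_{2n}$, and let $m \geq 1$. Assume that $N \geq 2^{m+1} + 3$, or that $N = 2^{m+1} + 2$ and $\chi \neq 1$. Then there are infinitely many generic parameters $\Pi$, tempered at every place, with
\begin{equation*}
   \left| \Xloc(\Pi)/X(\Pi) \right| \geq 2^m.
\end{equation*}
\end{proposition}
\begin{proof}
Put $e = N - 2^{m+1} - 2$. If $e = 0$, let $\beta = \chi$. If $e \geq 1$, choose a quadratic id\`ele class character $\beta \notin \{ 1, \chi \}$, and then pairwise distinct ones $\omega_1, \ldots, \omega_e$ with product $\chi\beta$. In both cases
\begin{equation*}
   \beta \neq 1 \quad \text{and} \quad \beta\omega_1 \cdots \omega_e = \chi.
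\end{equation*}
Choose a further quadratic id\`ele class character $\omega$, such that neither $\omega$ nor $\omega\beta$ is among the $\omega_j$. Let $K/F$ be the extension defined by $\beta$, and let $\rho$ be induced from $K$ as above. Let $S$ be a finite set of places outside of which $\rho$, $\beta$, $\omega$ and the $\omega_j$ are unramified, and take $Y$ from Lemma~\ref{biquadratic}. Define
\begin{equation*}
   \Pi = \Big( \mathop{\boxplus}_{\eta \in Y} \Pi(\rho) \otimes \eta \Big) \boxplus \omega \boxplus \omega\beta \boxplus \omega_1 \boxplus \cdots \boxplus \omega_e.
\end{equation*}

The twists $\rho \otimes \eta$ are pairwise non-isomorphic by Lemma~\ref{biquadratic}~(i), since $\rho$ is unramified outside $S$. They are orthogonal, each has determinant $\det \rho$, and their number is even. So the product of the central characters is $\chi$, and $\Pi$ is a generic parameter for $\bf G$. Its local parameters have finite image, hence are tempered.

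All the central characters are unramified outside $S$, and so is every element of $X(\Pi)$. Therefore
\begin{equation*}
   Y \cap X(\Pi) = \{ 1 \}.
\end{equation*}

It remains to show that $Y \subset \Xloc(\Pi)$. Let $\eta \neq 1$ be in $Y$, and let $v$ be any place. Suppose first that $v$ splits in $K$. By \eqref{splitplace}, some quadratic character $\kappa$ is an orthogonal summand of $\rho_v$. Then $\kappa \oplus \kappa\eta_v$ is a non-degenerate subrepresentation of $\rho_v \oplus (\rho_v \otimes \eta_v) \subset \phi_v$. It has dimension $2$ and determinant $\eta_v$, so $\eta_v \in X(\phi_v)$. Suppose next that $v$ does not split in $K$. The summand $\omega_v \oplus \omega_v\beta_v$ shows that $\beta_v \in X(\phi_v)$, and $\eta_v \in \{ 1, \beta_v \}$ by Lemma~\ref{biquadratic}~(ii). Again $\eta_v \in X(\phi_v)$.

Enlarging $S$ produces infinitely many different $\Pi$.
\end{proof}

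\subsection{Even unitary groups}

\begin{proposition}\label{unitaryex}
Let ${\bf G} = {\rm U}_{2n}$ with $n \geq 2$. There are infinitely many generic parameters $\Pi$, tempered at every place, such that $X(\Pi) = \{ 1 \}$ and $\eta_{E/F} \in \Xloc(\Pi)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{biquadratic} with $\beta = \eta_{E/F}$, with $m = 1$, and with $S$ containing the places ramified in $E$. Write $Y = \{ 1, \eta \}$, so that $\eta \notin \{ 1, \beta \}$. Let $K_1$ and $K_2$ be the quadratic extensions defined by $\eta$ and $\eta\beta$. They are different from $E$, and $L = EK_1 = EK_2$ is biquadratic over $F$. By part (ii) of the lemma,
\begin{equation}\label{cover}
   \text{every place that does not split in } E \text{ splits in } K_1 \text{ or in } K_2.
\end{equation}

Put $K_i = K_1$ for $3 \leq i \leq n$, and choose distinct finite places $w_1, \ldots, w_n$ of $F$ that split completely in $L$. By weak approximation, there is a quadratic id\`ele class character $\xi_i$ of $K_i$ which is ramified at exactly one of the two places above $w_i$, and unramified above $w_j$ for $j \neq i$. Let $\rho_i$ be the representation of $\mathcal{W}_F$ induced from $\xi_i$. Its restriction $\rho_{i,E}$ to $\mathcal{W}_E$ is induced from the character $\xi_i \circ {\rm N}_{L/K_i}$ of $\mathcal{W}_L$. The ramification above $w_i$ shows that this character is not invariant under ${\rm Gal}(L/E)$. Hence $\rho_{i,E}$ is irreducible, and it corresponds to a cuspidal representation $\Pi(\rho_{i,E})$ of ${\rm GL}_2(\A_E)$. The same ramification conditions show that the $\rho_{i,E}$ are pairwise non-isomorphic.

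Fix a unitary character $\mu$ of $E^\times \backslash \A_E^\times$ whose restriction to $\A^\times$ is $\eta_{E/F}$, and define
\begin{equation*}
   \Pi = \Pi_1 \boxplus \cdots \boxplus \Pi_n, \quad \Pi_i = \Pi(\rho_{i,E}) \otimes \mu.
\end{equation*}
The Asai representation of $\rho_{i,E}$ is ${\rm Sym}^2\rho_i \oplus (\wedge^2\rho_i \otimes \eta_{E/F})$. It contains the trivial representation, because $\rho_i$ is orthogonal. Twisting by $\mu$ multiplies it by $\eta_{E/F}$. So the Asai $L$-function of $\Pi_i$ twisted by $\eta_{E/F}$ has a pole at $s = 1$, and $\Pi$ is a generic parameter for ${\rm U}_{2n}$. It is tempered at every place. All of its summands have degree $2$, so $X(\Pi) = \{ 1 \}$.

Let $v$ be a place that does not split in $E$. By \eqref{cover} and \eqref{splitplace}, one of $\rho_{1,v}$ and $\rho_{2,v}$ has a quadratic character $\kappa$ as an orthogonal summand. Then $\mu_v \cdot (\kappa \circ {\rm N}_{E_v/F_v})$ is a non-degenerate subrepresentation of $\phi_v$ of dimension $1$. Hence the component of $\eta_{E/F}$ at $v$ lies in $X(\phi_v)$. At the split places this component is trivial. Thus $\eta_{E/F} \in \Xloc(\Pi)$.

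Varying the places $w_i$ produces infinitely many different $\Pi$.
\end{proof}

\begin{remark}
Let $F = \mathbb{Q}$. For ${\rm Sp}_6$, one can take for $\beta$ and $\eta$ the characters of $\mathbb{Q}(\sqrt{13})$ and $\mathbb{Q}(\sqrt{17})$, and
\begin{equation*}
   \Pi = \Pi(\rho) \boxplus (\Pi(\rho) \otimes \eta) \boxplus \omega \boxplus \omega\beta \boxplus \beta,
\end{equation*}
with $\rho$ and $\omega \notin \{1,\beta\}$ unramified at $17$. For ${\rm U}_4$ and $E = \mathbb{Q}(\sqrt{-1})$, one can take $K_1 = \mathbb{Q}(\sqrt{17})$ and $K_2 = \mathbb{Q}(\sqrt{-17})$. In the unitary case, start from a globally generic representation with parameter $\Pi$, and conjugate it at a single non-split place by a similitude whose multiplier is not a norm. The result is still cuspidal automorphic and locally generic, but it has no Whittaker coefficient.
\end{remark}

\section{The local-global principle}\label{sec:main}

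We can now decide the question for every quasi-split classical group. We state the result in Theorem~\ref{mainthm} and prove it in \S~\ref{proofmain}, after treating ${\rm Sp}_4$. We then turn to similitude groups.

\begin{theorem}\label{mainthm}
Let $\bf G$ be a quasi-split classical group over a number field.
\begin{itemize}
   \item[(i)] Suppose that $\bf G$ is ${\rm U}_{2n}$ with $n \geq 2$, ${\rm Sp}_{2n}$ with $n \geq 3$, ${\rm SO}_{2n}$ with $n \geq 4$, or a non-split ${\rm SO}_6$. Then there are infinitely many cuspidal representations of ${\bf G}(\A)$, no two of them nearly equivalent, which are tempered and generic at every place and are not isomorphic to any globally generic cuspidal representation.
   \item[(ii)] Suppose that $\bf G$ is ${\rm SO}_{2n+1}$, ${\rm U}_{2n+1}$, ${\rm U}_2$, ${\rm Sp}_2$, ${\rm Sp}_4$, ${\rm SO}_4$, or the split ${\rm SO}_6$. Then every locally generic cuspidal representation of ${\bf G}(\A)$ is globally generic.
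\end{itemize}
\end{theorem}

\subsection{The group \texorpdfstring{${\rm Sp}_4$}{Sp(4)}} We use the following facts on partial $L$-functions at $s = 1$, for unitary cuspidal representations $\sigma$, $\sigma'$ of general linear groups and a unitary id\`ele class character $\eta$. The function $L^S(s,\sigma \times \sigma')$ does not vanish, and it has a pole, which is simple, exactly when $\sigma' \cong \tilde{\sigma}$ \cite{JaSh1981, Sh1981}. The two factors of
\begin{equation*}
   L^S(s,\sigma \times (\sigma \otimes \eta)) = L^S(s,\sigma,{\rm Sym}^2 \otimes \eta) \, L^S(s,\sigma,\wedge^2 \otimes \eta)
\end{equation*}
do not vanish either \cite{Sh1997}. So a pole of the second factor is simple, and it forces $\tilde{\sigma} \cong \sigma \otimes \eta$. If $\sigma$ has degree $2j$, such a pole also forces $\omega_\sigma\eta^j = 1$ \cite{JaSh1990}.

\begin{proposition}\label{sp4}
If $\Pi$ is a generic parameter for ${\rm Sp}_4$, then $\Xloc(\Pi) = X(\Pi)$.
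\end{proposition}
\begin{proof}
Since $N = 5$ is odd and $\prod_i \omega_{\Pi_i} = 1$, the group $X(\Pi)$ is generated by the $\omega_{\Pi_i}$. Suppose that $\eta \in \Xloc(\Pi)$ is not in $X(\Pi)$. Let $S$ be a finite set of places, containing the archimedean ones, outside of which $\Pi$ and $\eta$ are unramified.

Let $v \notin S$ with $\eta_v \neq 1$. Then $\phi_v$ has a subrepresentation with determinant $\eta_v$ which is orthogonal, so the Satake parameter $t_v \in {\rm SO}_5(\mathbb{C})$ has the eigenvalue $-1$. Its eigenvalues are therefore $-1, -1, 1, x, x^{-1}$ for some $x$. The eigenvalues of $1 \oplus t_v \oplus \wedge^2 t_v$ are then $1$ and $-1$ four times each, and $x$, $-x$, $x^{-1}$ and $-x^{-1}$ twice each. This multiset is stable under multiplication by $-1$. Comparing Euler factors, we obtain
\begin{equation}\label{Lidentity}
   \zeta_F^S(s) \, L^S(s,\Pi) \, L^S(s,\Pi,\wedge^2) = L^S(s,\eta) \, L^S(s,\Pi \otimes \eta) \, L^S(s,\Pi,\wedge^2 \otimes \eta).
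\end{equation}
The left hand side has a pole at $s = 1$. Its order is at least $2$ if the trivial character is a summand of $\Pi$.

On the right hand side, the first two factors are regular at $s = 1$, because $\eta$ is non-trivial and is not a summand of $\Pi$. The third one is
\begin{equation*}
   \prod_i L^S(s,\Pi_i,\wedge^2 \otimes \eta) \prod_{i<j} L^S(s,\Pi_i \times (\Pi_j \otimes \eta)).
\end{equation*}
A pole of the factor indexed by $i$ forces $\Pi_i \cong \Pi_i \otimes \eta$. Then $\eta^{N_i} = 1$, so $N_i$ is even. The case $N_i = 2$ is excluded, as it gives $\eta = \omega_{\Pi_i}$. Hence $N_i = 4$, and $\omega_{\Pi_i} = \eta^2 = 1$. A pole of the factor indexed by $i < j$ forces $\Pi_i \cong \Pi_j \otimes \eta$. The case $N_i = 1$ is excluded, as it gives $\eta = \omega_{\Pi_i}\omega_{\Pi_j}$. Hence $N_i = N_j = 2$, and $\omega_{\Pi_i}\omega_{\Pi_j} = 1$.

Some factor must have a pole, so the degrees of $\Pi$ are $(4,1)$ or $(2,2,1)$. In each case only one factor can have a pole, and the right hand side of \eqref{Lidentity} has a simple pole. But in each case the relation $\prod_i \omega_{\Pi_i} = 1$ shows that the summand of degree $1$ is trivial. Thus the left hand side has at least a double pole, a contradiction.
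\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}\label{proofmain} For the groups in (i), we apply Proposition~\ref{unitaryex}, or Proposition~\ref{orthogonalex} with $m = 1$. The hypothesis of the latter is that $N \geq 7$, or that $N = 6$ and $\chi \neq 1$. We obtain infinitely many tempered generic parameters $\Pi$ with $\Xloc(\Pi) \neq X(\Pi)$. For each of them, Theorem~\ref{obstruction}~(i) gives a locally generic cuspidal $\pi$ with $o_\pi \neq 1$. By Theorem~\ref{obstruction}~(ii), no cuspidal representation isomorphic to $\pi$ is globally generic. Different parameters give different near equivalence classes \cite{JaSh1981}.

We turn to (ii). If $\bf G$ is odd, then $\Xloc(\Pi)$ is trivial by definition. If ${\bf G} = {\rm Sp}_4$, then $\Xloc(\Pi) = X(\Pi)$ by Proposition~\ref{sp4}. In both cases $o_\pi = 1$, and Theorem~\ref{obstruction}~(iii) applies.

For the remaining groups, the simply connected cover ${\bf G}_{\rm sc}$ of the derived group is ${\rm SL}_2$, ${\rm SL}_2 \times {\rm SL}_2$, a restriction of scalars of ${\rm SL}_2$, or ${\rm SL}_4$. Choose a smooth vector $f$ of $\pi$ with $f(1) \neq 0$. Its pullback to ${\bf G}_{\rm sc}(\A)$ is a non-zero cusp form. By the Fourier expansion for special linear groups, some right translate of it has a non-zero Whittaker coefficient for some non-degenerate character. Since ${\bf G}_{\rm sc} \rightarrow {\bf G}$ identifies maximal unipotent subgroups, $\pi$ is globally generic. \qed

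\subsection{Similitude groups} All non-degenerate characters of $\tG$ are conjugate, locally and globally, so the obstruction of \S~\ref{sec:obstruction} disappears. However, it leaves a trace on the individual spaces of cusp forms. The following should be compared with the theorem of Jiang and Soudry for ${\rm GSp}_4$ \cite{JiSo2007b}.

\begin{theorem}\label{similitude}
Let $\tG$ be the quasi-split group ${\rm GU}_{2n}$ with $n \geq 2$, or ${\rm GSp}_{2n}$ with $n \geq 3$. There is an irreducible space of cusp forms on $\tG(\A)$ whose local components are all $\psi_v$-generic, and on which all Whittaker coefficients vanish.
\end{theorem}
\begin{proof}
Take a locally generic cuspidal representation $\pi$ of ${\bf G}(\A)$, with parameter $\Pi$, and $\eta \in \Xloc(\Pi)$ with $o_\pi(\eta) = -1$. By Chapter~4 of \cite{HiSa2012}, see also \cite{LaSc2019}, there is a cuspidal representation $\Sigma = \otimes' \Sigma_v$ of $\tG(\A)$ such that restriction of functions to ${\bf G}(\A)$, followed by projection onto $\pi$, is non-zero on $\Sigma$. Each $\Sigma_v$ contains $\pi_v$, so it is generic, and hence $\psi_v$-generic.

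The restriction of $\Sigma_v$ to ${\bf G}(F_v)$ is a finite direct sum of conjugates of $\pi_v$. By Proposition~\ref{localprop}, its isotypic decomposition is
\begin{equation*}
   \Sigma_v = \bigoplus_{a \in F_v^\times/D(\phi_v)} \Sigma_v(a),
\end{equation*}
where $\Sigma_v(a)$ is $\pi(\phi_v,a)$-isotypic, and $g \in \tG(F_v)$ takes $\Sigma_v(a)$ to $\Sigma_v(a\lambda(g))$. Since $\eta_v$ is trivial on $D(\phi_v)$, we can define an operator $J_v$ on $\Sigma_v$ which acts by $\eta_v(a)$ on $\Sigma_v(a)$. For almost all $v$ the spherical vector lies in $\Sigma_v(1)$. So $J = \otimes J_v$ is an operator on $\Sigma$, and
\begin{equation*}
   J(g \cdot f) = \eta(\lambda(g)) \, g \cdot Jf, \quad g \in \tG(\A).
\end{equation*}
The Whittaker functional $W = W_1$ vanishes on $\otimes' \Sigma_v(a_v)$ unless $a_v \in D(\phi_v)$ for all $v$. Therefore $W \circ J = W$.

For a smooth vector $f \in \Sigma$, put
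\begin{equation*}
   f^\flat(g) = f(g) - \eta(\lambda(g)) \, (Jf)(g).
\end{equation*}
As $\eta$ is trivial on $F^\times$, this is a cusp form on $\tG(\A)$. The map $f \mapsto f^\flat$ commutes with right translations, and $W(f^\flat) = W(f) - W(Jf) = 0$.

By the choice of $\Sigma$, there is an $f$ in the $\pi$-isotypic part of $\Sigma$ with non-zero restriction to ${\bf G}(\A)$. It satisfies $Jf = o_\pi(\eta) f = -f$, so that $f^\flat = 2f$ on ${\bf G}(\A)$. Hence the image of $f \mapsto f^\flat$ is non-zero, and it is an irreducible space of cusp forms isomorphic to $\Sigma$. The functional $W$ vanishes on it. Since $\widetilde{\bf T}(F)$ is transitive on the non-degenerate characters, so do all the other Whittaker coefficients.
\end{proof}

\end{document}
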